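# Exact dynamical glass transition of a dense heteropolymer

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analyse the Langevin dynamics of a random heteropolymer confined at high density, in any dimension, without a closure approximation. We prove that the long-time limit of the scattering function is the largest solution of a self-consistent equation for a single chain in a random field. This determines the dynamical glass temperature. For contact interactions we compute this temperature to leading order and show that it lies strictly above any thermodynamic transition. Below it, a quenched chain keeps an extensive excess of free energy at all times. After a deep quench the fluctuation-dissipation theorem is permanently violated, with a ratio proportional to the temperature up to constants.

## 1 Introduction

Whether a protein finds its native state depends on how a chain of unlike monomers explores its conformations. The random heteropolymer is the simplest model in which to ask this question. Its statics were studied with replicas by Shakhnovich and Gutin, who predicted a freezing transition of the compact globule [1], and later with the cavity method [2].

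Dynamical studies have relied on approximations, with differing conclusions. Roan and Shakhnovich found no dynamical freezing [3], whereas Thirumalai et al. found a transition depending on the length scale [4]. Takada, Portman and Wolynes obtained a discontinuous transition within mode-coupling theory [5]. Pitard and Shakhnovich argued, from an ageing ansatz for mode-coupling equations, that the low-temperature dynamics stays out of equilibrium and violates the fluctuation-dissipation theorem (FDT) [6]. They conjectured a critical temperature, but could determine neither it nor the violation factor. Konkoli, Hertz and Franz computed a phase diagram in a Gaussian variational approximation [7]. Dynamical mean-field theory has recently been applied to active heteropolymers [8].

More is known rigorously about spin glasses. Their limiting dynamics has been constructed [9], ageing is proved in the spherical model [10], and relaxation has been controlled at high temperature [11]. Slow dynamics has been related to reconstruction problems [12], to shattering [13] and to the inaccessibility of stable minima [14]. These works do not treat a connected chain.

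Our approach is to locate the transition directly in the microscopic dynamics. The criterion we obtain, the appearance of a non-zero solution of a static equation, is of the type familiar from the physics of glasses [15], and the selection of the largest solution parallels Götze's maximum property [16]. We borrow the planted ensemble [17] and the iterations of message passing [18]; see [19] for another link between these iterations and Markov chains. Here the iterates serve as trial functions for the relaxation rates.

Section 2 defines the model and states the equilibrium results. Section 3 treats the slow dynamics and the quench. The longer proofs are in the appendices.

## 2 The dense globule

### 2.1 Formal developments

The monomers $\phi_1,\dots,\phi_N$ lie in the periodic cell $(\mathbb R/2\pi\mathbb Z)^d$, whose volume is normalised to one. In the free chain, with law $\nu$, the first monomer is uniform and the bonds are independent. Their density $p$ is a periodised Gaussian of variance $a^2$ per coordinate, so $0<p_{\min}\le p\le p_{\max}$.

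The contact potential is $U(x)=\sum_{k\in K}U_ke^{ik\cdot x}$. Here $K$ is a symmetric set of $n$ non-zero wavevectors and $U_k=U_{-k}>0$. With $U_{ij}=U(\phi_i-\phi_j)$ and independent standard Gaussian couplings $B_{ij}=B_{ji}$, $B_{ii}=0$, we set

$$H=-\frac1{\sqrt N}\sum_{i<j}B_{ij}U_{ij},\qquad W=\frac{\beta^2}{2N}\sum_{i<j}U_{ij}^2 .\tag{1}$$

The Gibbs measure and the Langevin equation are

$$\mu_B=Z^{-1}e^{-\beta H-W}\nu,\qquad d\phi_i=\nabla_i\log\mu_B\,dt+\sqrt2\,d\eta_i ,\tag{2}$$

where $\beta\propto1/T$ and the $\eta_i$ are independent Brownian motions.

This is the model of [6] with a regularised potential, entropic elasticity as in [7], and a high-density scaling of the contact energies. The repulsion $W$ plays the part of the excluded volume. It cancels the attraction generated by the disorder, so that $\mathbb EZ=1$.

We write $\langle\cdot\rangle$ for an average at fixed $B$, $\mathbb E$ for a full average, and $S(\cdot|\cdot)$ for relative entropy. The limit $N\to\infty$ is always taken first. Constants $c,C>0$ do not depend on $N$.

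Let $u(x)\in\mathbb R^n$ have components $\sqrt{2U_k}\,(\cos k\cdot x,\sin k\cdot x)$, one pair for each $\pm k$. Then $U(x-y)=u(x)\cdot u(y)$. We identify even functions of $k$ with diagonal matrices, and put $D=\int uu^T=\mathrm{diag}(U_k)$. These are the only matrices that commute with the translations and the inversion of the cell. Inequalities between them are entrywise.

We use three ensembles.

- **Random sequences in equilibrium:** $B$ is Gaussian and $\phi(0)$ has law $\mu_B$.
- **The planted ensemble $P$**, that is, sequences designed at temperature $T$:
$$\phi(0)\sim\nu,\qquad B_{ij}=\zeta_{ij}+\beta N^{-1/2}U_{ij}(0),\tag{3}$$
with $\zeta$ standard Gaussian. Given $B$, the law of $\phi(0)$ is again $\mu_B$.
- **The quench:** $B$ is Gaussian and $\phi(0)\sim\nu$ is independent of it. We call $\nu_t$ the law of $\phi(t)$ given $B$, and $Q_t$ the joint law.

The static threshold $\beta_s$ is the upper end of the interval starting at $\beta=0$ on which $\mathbb E\log Z=o(N)$ for random sequences. In the two stationary ensembles the scattering function is

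$$F_k(t)=\frac1N\sum_i\mathbb E\cos k\cdot(\phi_i(t)-\phi_i(0)).\tag{4}$$

By reversibility it is non-negative and non-increasing.

### 2.2 Analysis of the self-consistent equation

Take a doubly infinite free chain $(x_i)$ and an even $f\in[0,1]^K$. Attach to each monomer the field

$$y_i=\beta^2Df\,u(x_i)+(\beta^2Df)^{1/2}\xi_i ,\tag{5}$$

with $\xi_i$ independent standard Gaussian vectors. Given the fields, the chain has the weight $\exp\sum_iy_i\cdot u(x_i)$, because $u\cdot Dfu$ is constant. Our self-consistent equation is

$$f=\Phi(f),\qquad \Phi_k(f)=\mathbb E\,\big|\mathbb E[e^{ik\cdot x_0}\mid y]\big|^2 .\tag{6}$$

The map $\Phi$ depends only on $\beta^2f$. It is increasing, since adding noise to the fields loses information.

Define $\Phi^\ell$ by retaining only $y_{-\ell},\dots,y_\ell$, and $\bar\Phi^\ell$ by revealing $x_{\pm\ell}$ as well. Then $\Phi^\ell\le\Phi\le\bar\Phi^\ell$. Given the fields, each transition kernel of the chain is proportional to $p$ times a positive function of the arrival point. It therefore satisfies Doeblin's condition with constant $p_{\min}/p_{\max}$. Hence $\bar\Phi^\ell-\Phi^\ell\to0$ uniformly in $f$, and $\Phi$ is continuous.

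Iteration from $f=1$ converges to the largest solution $f^*(\beta)$ of (6). Every $f$ with $f\le\Phi(f)$ lies below $f^*$. We define

$$\beta_d=\inf\{\beta: f^*(\beta)\neq0\}.$$

**Result I.** *For all $d$, $a$, $U$ and $\beta$, in the planted ensemble,*

$$\lim_{t\to\infty}\limsup_{N\to\infty}|F_k(t)-f_k^*(\beta)|=0\qquad(k\in K).\tag{7}$$

*Moreover $\beta_d\le\beta_s$, and (7) holds for random sequences at every $\beta<\beta_s$.*

Connectivity enters through $\Phi$, as a simple bound shows. The best linear estimator of $e^{ik\cdot x_0}$ gives

$$\Phi_k(f)\ge\beta^2U_k^2f_k\sum_{j\in\mathbb Z}e^{-a^2k^2|j|}-O(f_k^2).$$

Applying this to a small $f$ supported on $\pm k$, we get

$$\beta_d^2\le\min_{k\in K}\ U_k^{-2}\tanh(a^2k^2/2).\tag{8}$$

Linear instability is far from the whole story when the interaction has short range. Consider the delta potential with cut-off $\kappa$, for which $K=\{0<|k|_\infty\le\kappa\}$ and $U_k=n^{-1/2}$. The number $n$ then counts the interaction volumes in the cell, and the right side of (8) is of order $n$.

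**Result II.** *For this potential, at fixed $d$ and $a$ and for large $\kappa$,*

$$\beta_d^2=(2+o(1))\log n,\qquad \beta_s^2\ge3.6\log n .\tag{9}$$

There is thus a window of temperatures in which the thermodynamics is that of the liquid, although the chain is dynamically arrested. The proof is in Appendix D.

## 3 A variational treatment of the slow dynamics

### 3.1 Slow observables and the plateau

Let $Q$ be a law of $(\phi,B)$ and let $w_i(\phi,B)\in\mathbb R^n$ be trial functions. For $s>0$, define the diagonal matrix $V_s(w)$ by

$$V_s^\alpha(w)=\frac1N\sum_i\mathbb E_Q\Big[2w_i^\alpha u^\alpha(\phi_i)-(w_i^\alpha)^2-\frac1s|\nabla w_i^\alpha|^2\Big].\tag{10}$$

The gradient acts on all monomers at fixed $B$. A positive value at small $s$ means that $w$ is correlated with the positions and yet varies slowly.

We call $Q$ *admissible* if it has three properties:

- its couplings are distributed as in one of our ensembles;
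- it is invariant under translation and inversion of $\phi$;
- it is self-averaging in the sense of Appendix A.

Both $P$ and $Q_t$ are admissible. Put $b=\|B\|/\sqrt N$, where $\|\cdot\|$ is the operator norm. Appendix B proves the following statement.

**Slow observables.** *Let $\beta'<\beta$ with $f^*(\beta')\ne0$, and put $g=(\beta'/\beta)^2f^*(\beta')$. There are $\varepsilon,\gamma,s_0,C>0$ with the following property. If $Q$ is admissible and $S(Q|P)\le\varepsilon N$, then for every fixed $j\ge1$ and all large $N$ there is a bounded $w$ with*

$$V_{s_j}(w)\ge Dg,\qquad s_j=s_0(1+\gamma)^{-j},\qquad\|\nabla w\|\le\big(Cj(1+b)\big)^j .\tag{11}$$

It matters that $\varepsilon$ does not depend on $j$.

First take $Q=P$. The variational formula for the resolvent of (2) reads

$$D\int_0^\infty se^{-st}F(t)\,dt\ge V_s(w).$$

Since $F$ is non-increasing and at most one, $F(t)\ge g-s_jt$. Letting $j\to\infty$ gives $\liminf_NF(t)\ge g$ for every $t$.

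Now apply this at an inverse temperature $\beta''>\beta$, with $g=(\beta/\beta'')^2f^*(\beta)$, and let $\beta''$ decrease to $\beta$. The continuity in $\beta$ proved in Appendix A yields

$$\liminf_NF(t)\ge f^*(\beta).$$

This is half of (7). Appendix C proves the other half and the statements about random sequences.

### 3.2 The quench

The free energy of the quenched chain, in units of $T$, is

$$\mathcal F(t)=\mathbb E\big[S(\nu_t|\nu)+\langle\beta H+W\rangle\big]=\mathbb E\big[S(\nu_t|\mu_B)-\log Z\big]=S(Q_t|P).\tag{12}$$

It decreases with time, and the value for the liquid is zero.

**Result III.** *For every $\beta>\beta_d$ there is $\varepsilon>0$ such that*

$$\liminf_{N\to\infty}\mathcal F(t)/N\ge\varepsilon\qquad\text{for all }t\ge0 .\tag{13}$$

*In particular, for $\beta_d<\beta<\beta_s$ the chain remains at extensive relative entropy from its Gibbs measure.*

To prove this, choose $\beta'\in(\beta_d,\beta)$ and take the corresponding $\varepsilon$. Suppose that $\mathcal F(t)\le\varepsilon N$ along a subsequence, and let $w$ satisfy (11) for $Q_t$.

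From (10) we have $N^{-1}\sum_i\mathbb E\,w_i^\alpha u^\alpha(\phi_i)\ge(Dg)^\alpha/2$ and $\mathbb E\|\nabla w\|_F^2\le CNs_j$, where $\|\cdot\|_F$ is the Frobenius norm. Translation invariance gives $\langle u(\phi_i)\rangle=0$. By the Cauchy-Schwarz inequality,

$$\sum_i\mathbb E\,\mathrm{Var}(w_i\mid B)\ge cN,$$

with $c$ independent of $j$.

On the other hand, $\phi(t)$ is a function of the initial chain and of the noise. Let $J_{s,t}$ be the Jacobian of the flow from time $s$ to time $t$. The Poincaré inequality gives

$$cN\le C\,\mathbb E\|\nabla w\,J_{0,t}\|_F^2+2\int_0^t\mathbb E\|\nabla w\,J_{s,t}\|_F^2\,ds .$$

We apply Hölder's inequality for Schatten norms, with $1/\theta+1/\theta'=1/2$, $\theta=\sqrt j$ and $j\ge16$. Equation (11) gives

$$\mathbb E\|\nabla w\|_{\theta'}^{\theta'}\le C(Cj)^{j(\theta'-2)}Ns_j+o(N),$$

and (A2) bounds the Jacobian. Dividing by $N$, we obtain

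$$c\le C_t\,s_j^{1/2}\,(Cj)^{4\sqrt j}\,e^{C_t\sqrt j}.$$

The right side tends to zero as $j\to\infty$. This contradiction proves (13).

### 3.3 The fluctuation-dissipation ratio

For the quench, define the correlation of the contacts and their integrated response by

$$\mathcal C(t,t')=\frac1{N^2}\sum_{i<j}\mathbb E\,U_{ij}(t)U_{ij}(t'),\qquad \chi(t)=\frac1{N^{3/2}}\sum_{i<j}\mathbb E\,\frac{\partial\langle U_{ij}(t)\rangle}{\partial B_{ij}} .$$

The FDT would require that

$$X(t)=\frac{\chi(t)}{\beta\,[\mathcal C(t,t)-\mathcal C(t,0)]}$$

equal one. Using connected correlations would change nothing, because two independent runs have vanishing overlap (Appendix A).

**Result IV.** *There are $\beta_0,c,C>0$, depending only on $d$, $a$ and $U$, such that for all $\beta\ge\beta_0$ and all $t\ge1$,*

$$\frac c\beta\le\liminf_{N\to\infty}X(t)\le\limsup_{N\to\infty}X(t)\le\frac C\beta .\tag{14}$$

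Gaussian integration by parts gives the exact identity $\chi(t)=-\mathbb EH(t)/N$. Since $|H|\le CbN$, we have $\chi\le C$.

Self-averaging gives $\mathcal C(t,t)=\mathcal C(0,0)+o(1)$. Therefore

$$\mathcal C(t,t)-\mathcal C(t,0)=\frac{1}{4N^2}\,\mathbb E\|U(t)-U(0)\|_F^2+o(1).$$

The matrix $U_{ij}(t)-U_{ij}(0)$ has rank at most $2n$, so $|H(t)-H(0)|\le Cb\,\|U(t)-U(0)\|_F$. As $\mathbb EH(0)=0$, it follows that

$$c\,\chi(t)^2-o(1)\le\mathcal C(t,t)-\mathcal C(t,0)\le C .$$

Appendix E shows that $\liminf_N\chi(t)\ge c$, uniformly in $t\ge1$ and $\beta\ge\beta_0$. This completes the proof of (14).

## 4 Discussion and Conclusion

For the dense globule, the critical temperature conjectured in [6] exists and is determined by (6). Above it, the equilibrium scattering function decays to zero. Below it, the plateau is $f^*$ as long as $\beta<\beta_s$, and at all temperatures for designed sequences. A quenched chain cannot reach the free energy of the liquid anywhere below this temperature.

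The separation between dynamical and static transitions, found by approximate methods in [5,7], is established by (9). Equation (14) shows that the effective temperature $T/X$ stays bounded away from zero and infinity, however cold the bath.

Several questions remain open. We have not proved the two-time scaling form proposed in [6], nor that a quench equilibrates at every temperature above the transition. Our bound on the FDT ratio concerns low temperatures and the response integrated from the time of the quench. For $\beta>\beta_s$, (13) compares the chain with the liquid, and not with the true equilibrium state.

Finally, the density tends to infinity before the time does. At finite density, activated processes are expected to round the transition into a crossover [5], which would then be the relevant picture for large proteins.

## Appendix A

This appendix collects the general estimates. They hold on bounded time intervals, with constants that may depend on $\beta$ and on the interval.

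**1. Functional inequalities.** A one-dimensional chain of compact spins with a smooth nearest-neighbour interaction satisfies a logarithmic Sobolev inequality uniformly in its length [20]. This applies to $\nu$, since free ends change the density only by a bounded factor.

It implies the Poincaré inequality $\mathrm{Var}\,X\le C\,\mathbb E|\nabla X|^2$. It also implies the transport inequality [21]: any law $Q$ can be coupled to $\nu$ with mean squared distance at most $CS(Q|\nu)$. For the standard Gaussian law the transport constant is 2.

In the variables $(\phi,\zeta)$, $P$ is a product of these two laws, and (3) is a Lipschitz map for the Frobenius norm. Both inequalities therefore hold for $P$.

In all ensembles, $\Pr(b>C+z)\le e^{-cNz^2}$. We use this without further comment to treat $b$ as bounded.

**2. Local fields.** Let $h_i=N^{-1/2}\sum_jB_{ij}u(\phi_j)$. Under $P$ and in the quench,

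$$\mathbb E\,e^{\lambda|h_i(t)|}\le Ce^{C\lambda^2}\qquad(\lambda\ge0).\tag{A1}$$

Under $P$, the field is a Gaussian vector plus a bounded one, and the process is stationary.

In the quench, delete all forces that monomer $i$ exerts on the others. These monomers are then independent of the row $B_i$, so $h_i(t)$ is conditionally Gaussian with bounded covariance. The deleted drift has squared norm at most $C(1+|B_i|^2/N)$, so its Girsanov density has a bounded second moment. The Cauchy-Schwarz inequality gives (A1).

**3. The Jacobian.** The Hessian $\mathcal A$ of $\log\mu_B$ satisfies $\mathcal A\le C(1+b)+C\,\mathrm{diag}|h_i|$ as a quadratic form. Write $J_{s,t}$ as a limit of products of exponentials. Hölder's inequality for Schatten norms and the arithmetic-geometric mean inequality give

$$\|J_{s,t}\|_\theta^\theta\le\frac1{t-s}\int_s^t\mathrm{tr}\,e^{\theta(t-s)\mathcal A(t')}dt' .$$

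With (A1), this yields

$$\mathbb E\|J_{s,t}\|_\theta^\theta\le CNe^{C\theta^2}\qquad(\theta\ge2).\tag{A2}$$

**4. Self-averaging.** Call $X(\phi,B)$ *regular* if

$$|X(\phi,B)-X(\phi',B')|\le LN^{-1/2}\big(|\phi-\phi'|+\|B-B'\|_F\big),$$

where $L$ is a fixed polynomial in $b$ and $b'$. A law is *self-averaging* if regular observables have vanishing variance, uniformly for given $L$.

The derivatives of $\phi(t)$ with respect to $\phi(0)$ and to the noise at time $s$ are $J_{0,t}$ and $\sqrt2J_{s,t}$. A variation $\delta B$ changes the drift by at most $C\|\delta B\|_F$. The Poincaré inequality in the initial chain, the couplings and the noise, together with (A2) at $\theta=4$, gives $\mathrm{Var}\,X=O(N^{-1/2})$. The same holds for observables of finitely many times or runs.

In particular, the overlap

$$M(\phi,\phi')=N^{-1}\sum_iu(\phi_i)u(\phi_i')^T$$

concentrates around its mean. By symmetry, this mean is $D$ at equal times, $DF(t)$ at stationary lag $t$, and zero for independent runs.

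**5. Stability.** Splitting the fields at a level $\lambda\ge1$ gives

$$|\nabla H(\phi,B)-\nabla H(\phi',B')|\le C(\lambda+b)|\phi-\phi'|+C\|B-B'\|_F+C\Big(\sum_i|h_i|^2\mathbf 1_{|h_i|>\lambda}\Big)^{1/2}.\tag{A3}$$

Only the unprimed fields occur here, and the constants do not depend on $\beta$.

Let $\phi(t)$ be stationary under $P$. Let $\phi'(t)$ have the same noise, couplings $B'$ and an additional drift $v$. A bounded number of its monomers may also be frozen. Suppose that

$$\mathbb E\Big[|\phi(0)-\phi'(0)|^2+\|B-B'\|_F^2+\int_0^t|v|^2\Big]\le\epsilon N .$$

Then (A1), (A3) and Gronwall's lemma give

$$\limsup_NN^{-1}\mathbb E|\phi(t)-\phi'(t)|^2\le Ce^{C\lambda}\big(\epsilon+e^{-c\lambda^2}\big).\tag{A4}$$

The right side becomes arbitrarily small if we take $\lambda$ large and then $\epsilon$ small.

Coupling two temperatures through the same $(\phi(0),\zeta)$ shows that $\limsup_N|F(t;\beta'')-F(t;\beta)|\to0$ as $\beta''\to\beta$.

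## Appendix B

We construct the slow observables (11). Components with $g_k=0$ are set to zero throughout.

**1. Choice of constants.** On the remaining components, $g<1$ and $\Phi(g)=f^*(\beta')>g$. We can therefore choose $\ell$, then small $\delta,\varepsilon',\gamma$, and a large $s_0$, such that

$$(1-3\delta)\big(\Phi^\ell(g)-C_\ell\sqrt{\varepsilon'}\big)\ge g+2\gamma,\qquad(1-3\delta)(1-k^2/s_0)\ge g .\tag{B1}$$

The constant $C_\ell$ comes from step 4 and does not depend on $j$.

**2. Good segments.** Cut the chain into $m=\lceil j/\delta\rceil$ consecutive segments of equal length, up to rounding. For a set $A$ of segments, let $B^A$ denote the couplings internal to their union. Let $S(A)$ be the relative entropy of $Q$ with respect to $P$ on the variables $(\phi,B^A)$.

Under $P$ the couplings are independent given $\phi$. Hence the increment $S(A\cup\sigma)-S(A)$ due to a new segment $\sigma$ increases with $A$.

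Add the segments in random order. The mean increments increase, and their sum is at most $\varepsilon N$. So there is a set $A_0$ of $\lceil(1-\delta)m\rceil$ segments with

$$\sum_{\sigma\in A_0}[S(A_0)-S(A_0\setminus\sigma)]\le\varepsilon N/\delta .$$

Also couple $\phi$ to a free chain $\tilde\phi$, with $\mathbb E|\phi-\tilde\phi|^2\le C\varepsilon N$.

Discard every segment whose term in either sum exceeds $\varepsilon'N/m$. We fix $\varepsilon$ by $(C+1/\delta)\varepsilon=\delta\varepsilon'$, independently of $j$. The remaining set $\mathcal G$ then has at least $(1-2\delta)m$ segments. By monotonicity,

$$S(A\cup\sigma)-S(A)\le\varepsilon'N/m\qquad\text{whenever }A\subset\mathcal G,\ \sigma\in\mathcal G\setminus A .\tag{B2}$$

**3. The recursion.** For $A\subset\mathcal G$ we define $w^A$, which depends only on $(\phi,B^A)$, vanishes outside $A$, and transforms like $u$ under the symmetries.

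When $|A|=|\mathcal G|-j$, put $w_i^A=u(\phi_i)$ on $A$. By (B1), $V_{s_0}(w^A)\ge Dg$.

Suppose now that $V_s(w^A)\ge Dg$ for all sets of a given size. Write $w=w^A$ and

$$\hat q=\frac1N\sum_lw_lu(\phi_l)^T,\qquad\hat q'=\frac1N\sum_lw_lw_l^T,\qquad\hat e=\frac1N\sum_l\nabla w_l\nabla w_l^T .$$

Their means $q,q',e$ are diagonal, and $V_s=2q-q'-e/s$. Thus $q\ge Dg/2$ and $q^2/(q'+e/s)\ge V_s\ge Dg$. Consequently

$$r=Dg/q\le2,\qquad\Gamma=\beta^2(Dg-r^2q')\ge\beta^2r^2e/s .\tag{B3}$$

Let $G(y)$ be the mean of $u(x_0)$ for the chain $x_{-\ell},\dots,x_\ell$ with weight $\exp\sum y_i\cdot u(x_i)$. It is bounded, as are its derivatives. Put $\psi(y)=\mathbb E_\xi G(y+\Gamma^{1/2}\xi)$.

For $i$ in a new segment $\sigma$, define

$$y_i=\frac{\beta r}{\sqrt N}\sum_lB_{il}w_l^A,\qquad w_i^{A\cup\sigma}=\psi(y_{i-\ell},\dots,y_{i+\ell}).$$

Within distance $\ell$ of the ends of $\sigma$ we put $w_i^{A\cup\sigma}=0$. Letting each segment of a set $A'$ play the role of $\sigma$, with $A=A'\setminus\sigma$, defines $w^{A'}$.

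Each step multiplies the bound on $\|\nabla w\|$ by at most $C\sqrt m(1+b)$, which gives the last part of (11). The same recursion bounds the dependence on $B$. Hence $\hat q$, $\hat q'$ and segment averages of bounded smooth functions of the $y_i$ are regular.

**4. The contribution of one segment.** By (B2) and the Gaussian transport inequality, conditionally on $(\phi,B^A)$ we can write

$$B_{il}=\zeta_{il}+\beta N^{-1/2}U_{il}+\Delta_{il}\qquad(i\in\sigma,\ l\in A).$$

Here $\zeta$ is standard Gaussian and independent of $(\phi,B^A)$, and $\mathbb E\|\Delta\|_F^2\le2\varepsilon'N/m$.

Since $w$ is bounded and $\hat q,\hat q'$ are self-averaging, the $y_i$ differ from

$$\tilde y_i=\beta^2Dg\,u(\tilde\phi_i)+(\beta^2r^2q')^{1/2}\xi_i$$

by at most $C\varepsilon'+o(1)$ in mean square over the segment.

Next consider $\nabla y_i=\beta rN^{-1/2}\sum_lB_{il}\nabla w_l$. The norm $\|\nabla w\|$ is bounded as $N\to\infty$, so the terms containing $U$ and $\Delta$ vanish in mean square over the segment.

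For the term containing $\zeta$, the matrix $\nabla y_i\nabla y_{i'}^T$ has conditional mean $\delta_{ii'}\beta^2r\hat er$ and conditional variance $O(\|\nabla w\|^4/N)$. In (10), the bounded matrix $\hat e$ multiplies a segment average of products of derivatives of $\psi$. This average is self-averaging, so $\hat e$ may be replaced by $e$.

By (B3), the contribution of $\sigma$ to $V_s^\alpha$ is therefore at least $1/m$ times the segment mean of

$$2\psi^\alpha u^\alpha(\phi_i)-(\psi^\alpha)^2-\sum_{i'}\partial_{i'}\psi^\alpha\cdot\Gamma\,\partial_{i'}\psi^\alpha ,\tag{B4}$$

up to $o(1)$. The Lipschitz constant of (B4) does not depend on $j$ or $s$. Replacing $(y,\phi)$ by $(\tilde y,\tilde\phi)$ thus costs at most $D^\alpha C_\ell\sqrt{\varepsilon'}+o(1)$.

Bessel's inequality for the Hermite polynomials of degrees zero and one gives

$$(\psi^\alpha)^2+\sum_{i'}\partial_{i'}\psi^\alpha\cdot\Gamma\,\partial_{i'}\psi^\alpha\le\mathbb E_\xi\,G^\alpha(y+\Gamma^{1/2}\xi)^2 .$$

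Now $\tilde y+\Gamma^{1/2}\xi$, with a fresh $\xi$, is exactly the field (5) with $f=g$, and $G$ is the corresponding conditional mean. The expectation of (B4) at $(\tilde y,\tilde\phi)$ is therefore at least $\mathbb E[2G^\alpha u^\alpha-(G^\alpha)^2]=(D\Phi^\ell(g))^\alpha$.

**5. Conclusion.** Summing over at least $(1-3\delta)m$ segments and using (B1), we get $V_s(w^{A'})\ge D(g+\gamma)$ for large $N$.

For the new function, $2q-q'\le D$, so $e/s\le D$. Hence

$$V_{s/(1+\gamma)}=V_s-\gamma e/s\ge Dg .$$

After $j$ steps, $w^{\mathcal G}$ satisfies (11).

## Appendix C

We complete the proof of Result I.

Work under $P$, along a subsequence on which $F(t)$ converges for every $t$. Let $f$ be the long-time value of this limit. Since $F$ is monotone in $t$, it suffices to show that $f\le\Phi(f)$ for every such subsequence.

Fix $\ell$ and $\tau$, and a block $\Lambda=[i-\ell,i+\ell]$ inside the chain. Let $O=u^\alpha(\phi_i)$, and let $O_t$ be its image under the semigroup of (2). Then $O_t$ is bounded, and spectral calculus gives $\mathbb E|\nabla O_t|^2\le C/t$. The estimates below are uniform in $i$.

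**1. Forgetting the block.** Starting from $\phi$, construct two conformations.

- For $\phi'$, redraw the interior of $\Lambda$ from its conditional Gibbs law. Then run (2) for time $\tau$ with $\Lambda$ frozen.
- For $\phi''$, redraw the interior uniformly. Then run for time $\tau$ with $\Lambda$ frozen, deleting from $H$ and $W$ all pairs that meet $\Lambda$.

Both operations leading to $\phi'$ preserve $\mu_B$. The second changes $O_t$ by at most $2\tau C/t$ in mean square.

For the first, the conditional density is bounded above and below when the fields exerted on $\Lambda$ by the other monomers and the couplings inside $\Lambda$ are bounded. It then satisfies a Poincaré inequality. These quantities are tight, so $\mathbb E|O_t(\phi')-O_t(\phi)|\to0$ as $t\to\infty$, uniformly in $N$.

The relative entropy of the second procedure with respect to the first is at most $C(\ell,\tau)$. Indeed, the logarithm of the conditional density has an oscillation of bounded mean, and the deleted drift has bounded mean square.

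The entropy inequality then shows that events of vanishing probability in the first procedure have vanishing probability in the second. Hence $O_t(\phi'')-O_t(\phi)\to0$ in mean, and

$$\mathbb E[2OO_t-O_t^2]\le\mathbb E\big[\mathbb E(O\mid B,\phi'')^2\big]+\omega(t),\tag{C1}$$

where $\omega(t)\to0$ uniformly in $N$.

**2. The remaining information.** Let $P^0$ differ from $P$ in that the couplings meeting $\Lambda$ are unplanted. The dynamics defining $\phi''$ is reversible for the outside monomers under $P^0$. Call its semigroup $T^0$.

For outside vectors $z=(z_l)$, put

$$\rho(z)=\exp\sum_{j\in\Lambda}\sum_{l\notin\Lambda}\Big[\frac\beta{\sqrt N}B_{jl}\,z_l\cdot u(\phi_j)-\frac{\beta^2}{2N}\big(z_l\cdot u(\phi_j)\big)^2\Big].$$

The couplings inside $\Lambda$ contribute a likelihood factor tending to one in $L^1$. Apart from it, $dP/dP^0=\rho(u)$, where $u$ stands for $(u(\phi_l))_{l\notin\Lambda}$. By reversibility, the joint density of the original block, the couplings and the outside chain at time $\tau$ is $T^0_\tau\rho(u)$.

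Let $w=T_\tau^0u$. Averaging over the couplings to $\Lambda$ gives

$$\mathbb E_B\,\rho(z)\rho(z')=\exp\Big[\beta^2\sum_{j\in\Lambda}u(\phi_j)\cdot\Big(\frac1N\sum_lz_lz_l'^T\Big)u(\phi_j)\Big].\tag{C2}$$

Two independent runs of duration $\tau$ from a common start form a stationary trajectory of duration $2\tau$. By (A4) and self-averaging, their overlap tends to $DF(2\tau)$. Averaging over either run or both, the same holds when $u$ is replaced by $w$.

Expanding the square and using (C2) in each term, we find

$$\mathbb E_{P^0}\big(T^0_\tau\rho(u)-\rho(w)\big)^2\to0 .$$

Under the density $\rho(w)$, the data determine the interior of the block only through its two end monomers and the fields $y_j=\beta N^{-1/2}\sum_lB_{jl}w_l$. These fields converge to (5), with $f$ replaced by $F(2\tau)$. The first term on the right of (C1) thus tends to $(D\bar\Phi^\ell(F(2\tau)))^\alpha$.

Averaging (C1) over $i$ gives

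$$2F(t)-F(2t)\le\bar\Phi^\ell(F(2\tau))+C\omega(t).$$

Letting $t$, $\tau$ and $\ell$ tend to infinity, in this order, we obtain $f\le\Phi(f)$. This proves (7) under $P$.

**3. Random sequences.** The relative entropy of the planted couplings with respect to Gaussian ones is $\mathbb E_P\log Z$. The relation between mutual information and mean square error [22] gives

$$\frac d{d\beta}\mathbb E_P\log Z=\frac\beta N\sum_{i<j}\mathbb E_P\langle U_{ij}\rangle^2\le\frac{\beta N}2\,\mathbb E_P\|M(\phi(0),\phi(t))\|_F^2$$

for every $t$, by reversibility. For $\beta<\beta_d$, (7) shows that the derivative is $o(N)$. By dominated convergence, $\mathbb E_P\log Z=o(N)$ for $\beta\le\beta_d$.

As a function of $B$, $\log Z$ has Lipschitz constant $C\sqrt N$. The Gaussian transport inequality therefore gives, for random sequences,

$$0\le-\mathbb E\log Z\le C\sqrt{N\,\mathbb E_P\log Z}.\tag{C3}$$

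This proves $\beta_d\le\beta_s$.

Finally, $-\mathbb E\log Z$ is the relative entropy of the random equilibrium ensemble with respect to $P$. When it is $o(N)$, the transport inequality and (A4) show that the two ensembles have the same $F(t)$, up to $o(1)$.

## Appendix D

We prove Result II. Put $\hat u=n^{-1/4}u$, so that $|\hat u|=1$ and $\int\hat u\hat u^T=I/n$.

**1. An exponential moment.** Let $\delta>0$ be a small constant depending only on $p$, and put $L=\log(\delta n)$. For large $n$ and any vectors with $|v_i|\le1$,

$$\log\int e^{L\sum_iv_i\cdot\hat u(\phi_i)}d\nu\le C\delta\sum_i|v_i|^2 ,\tag{D1}$$

with $C$ independent of $n$.

To see this, set $a_i=e^{Lv_i\cdot\hat u}-1$. The inequality $e^z-1-z\le z^2e^L/L^2$ for $z\le L$ gives $\int a_i\le\delta|v_i|^2$ and $\|a_i\|_1\le2\sqrt\delta|v_i|$.

Let $\pi_i$ be the density of $\phi_i$ after tilting by $\prod_{l<i}(1+a_l)$. The left side of (D1) equals $\sum_i\log(1+\int a_i\pi_i)$.

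We have $\pi_i\le p_{\max}$, so the next tilt changes $\pi_i$ by at most $C\|a_i\|_1$ in $L^1$. Convolution with $p$ contracts functions of zero mean by $1-p_{\min}$ in $L^1$, and maps $L^1$ boundedly into $L^\infty$. Hence $\sum_i\|\pi_i-1\|_\infty^2\le C\sum_i\|a_i\|_1^2$, and (D1) follows.

**2. Lower bound on $\beta_d$.** Let $f\neq0$ solve (6), with average $\bar f$ over $K$. Apply the fields (5) to a chain of length $N$, and put $v_i=\mathbb E[\hat u(\phi_i)\mid y]$. Then $N^{-1}\sum_i\mathbb E|v_i|^2\to\bar f$.

The entropy inequality and (D1) show that the mutual information between the chain and the fields is at least $(L-C\delta)N\bar f-o(N)$. The capacity of the Gaussian channel bounds it above by $N\beta^2\bar f/2$. Thus $\beta_d^2\ge2\log n-C$.

**3. Upper bound on $\beta_d$.** Let $\beta^2=(2+\epsilon)\log n$. Choose the constant $f<1$ for which $\lambda=\beta^2f=(2+\epsilon/2)\log n$. Estimate $x_0$ by the maximiser $\hat x$ of

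$$y_0\cdot u(x)=\lambda\,\hat u(x_0)\cdot\hat u(x)+\sqrt\lambda\,\xi\cdot\hat u(x).$$

The Gaussian field $\xi\cdot\hat u$ has unit variance and increments of standard deviation at most $C\kappa|x-x'|$. Its supremum over a cube of side $1/\kappa$ has bounded mean and Gaussian tails of unit variance. By a union bound, its supremum over the cell is at most $\sqrt{2\log n}+O(1)$ in probability.

The Dirichlet kernel $\hat u(0)\cdot\hat u(x)$ is at most $C/(\kappa|x|)+1/n$. At $x=z/\kappa$ it tends to $\prod_\alpha(\sin z_\alpha/z_\alpha)$, locally uniformly.

Since $\lambda>2\log n$ by a fixed factor, points with $\kappa|x-x_0|>R$ cannot compete with $x_0$ once $R$ is large. In the region $\kappa|x-x_0|\le R$ the noise is only $O(\sqrt\lambda)$. Hence $\kappa|\hat x-x_0|\to0$ in probability.

It follows that $\Phi_k(f)\to1$ uniformly in $k\in K$. So $\Phi(f)\ge f$ for large $n$, and $\beta\ge\beta_d$.

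**4. Lower bound on $\beta_s$.** Fix $n$ and work under $P$, with planted conformation $\phi^0$. To each $\phi$ associate the matrix

$$A(\phi)=\frac nN\sum_i\hat u(\phi_i)\hat u(\phi_i^0)^T .$$

Partition its bounded range into finitely many cells of diameter $\vartheta$. Consider a cell around a matrix $A$ with singular values $\sigma_\alpha$. Define

$$U^A_{ij}=\sqrt n\,A\hat u(\phi_i^0)\cdot A\hat u(\phi_j^0),\qquad Y_A=\beta N^{-1/2}\sum_{i<j}\zeta_{ij}U^A_{ij}.$$

Given $\phi^0$, $Y_A$ is a centred Gaussian variable of size $O(\sqrt N)$.

Use the scalar product $(U,U')=N^{-2}\sum_{i,j}U_{ij}U'_{ij}$, and recall that $N^{-1}\sum_i\hat u(\phi_i^0)\hat u(\phi_i^0)^T\to I/n$. Up to errors $O(\vartheta)+o(1)$, every $\phi$ in the cell satisfies

$$(U,U^0)=\frac1n\sum_\alpha\sigma_\alpha^2,\qquad(U,U^A)=(U^A,U^A)=\frac1n\sum_\alpha\sigma_\alpha^4 .$$

Let $Z_A$ be the contribution of the cell to $Z$. Averaging over $\zeta$, with the same errors,

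$$\frac1N\log\mathbb E_\zeta\big[Z_Ae^{-Y_A}\big]\le\frac1N\log\nu(\text{cell})+\frac{\beta^2}n\sum_\alpha\Big(\frac{\sigma_\alpha^2}2-\frac{\sigma_\alpha^4}4\Big).$$

Now apply (D1) with $v_i=R\hat u(\phi_i^0)$, where $R$ has the singular vectors of $A$ and the singular values $\min(1,2\sigma_\alpha)$. This gives

$$\frac1N\log\nu(\text{cell})\le-\frac{L-2C\delta}n\sum_\alpha\sigma_\alpha\min(1,2\sigma_\alpha).$$

For every $\sigma\ge0$ we have $\sigma^2/2-\sigma^4/4\le0.273\,\sigma\min(1,2\sigma)$. The total exponent is therefore non-positive when $0.273\beta^2\le L-2C\delta$. For large $n$ this includes all $\beta^2\le3.6\log n$.

Since $\mathbb E\max_AY_A=O(\sqrt N)$, Jensen's inequality gives $\mathbb E_P\log Z\le O(\vartheta)N+o(N)$. Letting $\vartheta\to0$ and using (C3) completes the proof.

## Appendix E

We prove the lower bound on $\chi$ used in Section 3.3. Here $\beta\ge1$, and the constants do not depend on $\beta$, although the $o(N)$ terms may.

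In the quench, $M(\phi(t),\phi(t))\to D$. Since $u\cdot Du$ is constant, it follows that $\mathbb EW(t)=\mathbb EW(0)+o(N)$ and $\mathbb E|\nabla W|^2=o(N)$.

Put $t_0=\delta/\beta$, with $\delta<1$. Because $|\nabla H|\le Cb\sqrt N$, we have

$$\mathbb E|\phi(s)-\phi(0)|^2\le C\delta N+o(N)\qquad(s\le t_0).$$

At time zero the fields are conditionally Gaussian, and $\mathbb E|\nabla H|^2=(N-1)\int|\nabla U|^2$. Apply (A3), first with a large $\lambda$ and then with a small $\delta$, both independent of $\beta$. This gives $\mathbb E|\nabla H(\phi(s))|^2\ge cN$ for $s\le t_0$.

Comparison with the stationary free chain by Girsanov's formula gives

$$\mathbb ES(\nu_{t_0}|\nu)\le\frac{\beta^2}4\int_0^{t_0}\mathbb E|\nabla H|^2ds+o(N).$$

The generator of the free chain applied to $H$ is bounded by $CbN$. Itô's formula then gives

$$\beta\,\mathbb EH(t_0)\le-\beta^2\int_0^{t_0}\mathbb E|\nabla H|^2ds+C\beta t_0N+o(N).$$

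For $t\ge1\ge t_0$, the monotonicity of (12) and the positivity of relative entropy imply

$$\beta\,\mathbb EH(t)\le\mathbb ES(\nu_{t_0}|\nu)+\beta\,\mathbb EH(t_0)+o(N)\le-(c\beta-C)\delta N+o(N).$$

For $\beta\ge\beta_0=\max(1,2C/c)$, we conclude that $\chi(t)=-\mathbb EH(t)/N\ge c\delta/2-o(1)$.
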